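# Juhl's recursion for Q-curvature on differential forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Juhl's recursive formula for Branson's $Q_8$ is now known for scalar Q-curvatures of all orders. We extend it to the Branson–Gover Q-operators on closed $k$-forms, for every $k<n/2$ and every order, including the critical one. The scalar theorem is the case $k=0$. For $k>0$ a new gauge term appears, and we determine it explicitly. We also prove the corresponding recursions for the Branson–Gover operators and for the conformal powers of the Dirac operator.

## 1. Known results and what is new

For a composition $I=(I_1,\dots,I_l)$ of $|I|$, write $P_{2I}=P_{2I_1}\cdots P_{2I_l}$. Put
$$
c_N=4^N N!\,(N-1)!,\qquad
m_I=(-1)^{l+1}\frac{c_{|I|}}{c_{I_1}\cdots c_{I_l}}\prod_{j<l}\frac1{I_j+I_{j+1}} .
$$
Juhl's recursion for the GJMS operators $P_{2N}$ and the Q-curvatures $Q_{2N}$ is
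$$
\sum_{|I|+a=N}(-1)^a m_{(I,a)}P_{2I}(Q_{2a})=c_N\,w_{2N}. \tag{1}
$$
Here $I$ may be empty, and $\sum w_{2N}r^{2N}=\sqrt{v(r)}$, where $v$ is the volume ratio of the Poincaré–Einstein metric.

The case $N=4$ is the main theorem of [J1]. Juhl proved (1) for all $N$ in [J2]. In [J3] he proved that $\sum_{|I|=N}m_IP_{2I}$ is an explicit operator of order at most two. Fefferman and Graham [FG2] reproved both results. Chern and Yan [CY] obtained Juhl-type formulas for the curved Ovsienko–Redou operators. All these results concern scalars.

Branson and Gover [BG] generalized $P_{2N}$ and $Q$ to differential forms. For their operators there are bulk constructions and low-order formulas [AG, GLW], and factorizations on Einstein manifolds [GS, FS]. To my knowledge, no analogue of (1) was known for general metrics in any degree $k>0$.

We prove the following.

- **Theorem A** extends (1) to closed $k$-forms in all orders, with an explicit gauge term.
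- **Theorem B** expresses that term through lower-order Branson–Gover operators, $d$ and $\delta$ alone. It also extends the operator recursion of [J3] to forms.
- **Theorem C** gives both Juhl-type operator formulas for spinors in all orders. Fischmann [F] found such a structure through order five and predicted it in general.

Interpolation in the spectral parameter is Juhl's idea. Conjugation by $\sqrt v$ comes from [FG2], and the use of the Proca equation from [GLW]. The partial fraction equation in Section 4 is a formal version of the Marchenko equation of inverse scattering. The new feature on forms is a pair of extra poles, which we show couple the degrees $k$ and $k-1$.

## 2. Definitions and statements

Let $(M^n,g)$ be Riemannian, let $0\le k<n/2$, and set
$$\mu=\tfrac n2-k,\qquad \theta=r\partial_r .$$
Let $h_r$ be any even formal power series of metrics with $h_0=g$, and put $g_+=r^{-2}(dr^2+h_r)$. Our proofs do not use the Einstein equation.

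To obtain invariants of $g$, take $g_+$ to be the Poincaré–Einstein metric [FG1]. For even $n$ one then imposes the usual restriction $2N<n$, or $2N\le n$ if $k=0$. This always includes the critical order $2N=n-2k$.

A subscript $j$ on a series denotes its coefficient of $r^{2j}$, except that we keep the notation $w_{2j}$. A star denotes the formal adjoint with respect to $g$, and $\delta=d^*$.

### The replacement for $\sqrt v$

On forms of any degree, define endomorphisms $A(r)$ and $w(r)=\sum w_{2j}r^{2j}$ by
$$
\langle\alpha,\beta\rangle_{h_r}\,d\mathrm{vol}_{h_r}=\langle A\alpha,\beta\rangle_g\,d\mathrm{vol}_g,
\qquad 2\,\theta w=wA^{-1}\theta A,\quad w(0)=1 .
$$
Thus $w$ is $\sqrt v$ times parallel transport to $r=0$ for the metric $dr^2+h_r$. On functions, $w=\sqrt v$.

Differentiation shows that $wA^{-1}w^*$ is constant. Hence $A=w^*w$, and
$$B:=(\theta w)w^{-1}=\tfrac12 (w^*)^{-1}(\theta A)w^{-1}$$
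is self-adjoint. The codifferential of $h_r$ is $\delta_r=A^{-1}\delta A$.

### The operators

Write $(\alpha,\beta)$ for the bulk $k$-form $\alpha+\frac{dr}r\wedge\beta$. The differential and codifferential of $g_+$ are
$$
\begin{aligned}
d_+(\alpha,\beta)&=(d\alpha,\ \theta\alpha-d\beta),\\
\delta_+(\alpha,\beta)&=\big(r^2\delta_r\alpha-A^{-1}(\theta-2\mu-2)A\beta,\ -r^2\delta_r\beta\big).
\end{aligned}\tag{2}
$$
On $(k+1)$-forms, $\mu$ is replaced by $\mu-1$. For $\alpha,\beta$ independent of $r$, the Hodge Laplacian therefore satisfies
$$
\Box_+\,r^s(\alpha,\beta)=r^s\big(s(2\mu-s)\alpha+2d\beta,\ s(2\mu+2-s)\beta\big)+O(r^{s+2}).\tag{3}
$$

Given a $k$-form $f$ on $M$, there is a unique
$$\Omega=r^{\mu-N}\sum_{j=0}^N r^{2j}(\alpha_j,\beta_j),\qquad \alpha_0=f,\quad\beta_0=0,\quad\alpha_N=0,$$
for which $(\Box_++N^2-\mu^2)\Omega$ has the form
$$
(\Box_++N^2-\mu^2)\Omega=-\frac{4N}{c_N}\,r^{\mu+N}(P_{2N}f,\,0)+O(r^{\mu+N+2}).\tag{4}
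$$
Indeed, by (3), solving for $\alpha_j$ with $0<j<N$ requires division by $4j(N-j)$. Solving for $\beta_j$ with $0<j\le N$ requires division by $N^2-(2j-N-1)^2+2\mu+1>0$.

Equation (4) defines $P_{2N}$. On closed $k$-forms define $Q_{2N}$ by
$$
P_{2N}\,\omega=(-1)^N(\mu-N)\,Q_{2N}\,\omega .\tag{5}
$$
Section 3 shows that the universal formula for $P_{2N}\omega$ is divisible by $\mu-N$. So (5) also defines $Q_{2N}$ when $N=\mu$, by Branson's continuation in the dimension.

For Poincaré–Einstein metrics, the $P_{2N}$ are the Branson–Gover operators up to normalization ([AG]; see also [FS]). The continuation at $N=\mu$ gives the Branson–Gover Q-operator up to normalization ([G], final section). For $k=0$ we recover the GJMS operators, and $Q_{2N}1$ is Branson's Q-curvature. The proofs below use only the definitions (4) and (5).

### The theorems

Summing over nonempty compositions $I=(I_1,\dots,I_l)$, set
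$$
\rho_I=-\frac{m_I}{c_{|I|}}\,r^{2|I|}P_{2I},\qquad
\mathcal J(\nu)=1+\sum_I\frac{\rho_I}{I_l+\nu},\qquad
\mathcal K(\nu)=\frac1{\nu-\mu}+\sum_I\frac{\rho_I}{(I_1-\mu)(I_l+\nu)} .
$$
The $P_{2N}$ are self-adjoint (Lemma 2), so $\mathcal J(\nu)^*=1+\sum_I\rho_I/(I_1+\nu)$.

A prime denotes the same object on $(k-1)$-forms, where $\mu$ becomes $\mu+1$. The generating series of the left side of (1) is
$$
\mathcal Q(r)=1+\sum_{N\ge1}\frac{r^{2N}}{c_N}\sum_{|I|+a=N}(-1)^a m_{(I,a)}P_{2I}Q_{2a}.
$$
It acts on closed forms.

**Theorem A.** *For every closed $k$-form $\omega$,*
$$
\mathcal Q(r)\big(\omega+d\eta(r)\big)=w(r)\,\omega,
$$
*where*
$$
\eta(r)=\frac1{2\mu+2}\int_0^r s\,\Big(1-\sum_I\frac{m_I\,s^{2|I|}}{c_{|I|}(\mu+1+I_1)}P'_{2I}\Big)\,w(s)\,\delta_s\omega\;ds .
$$
*Equivalently, for every $N\ge1$,*
$$
\sum_{|I|+a=N}(-1)^a m_{(I,a)}P_{2I}Q_{2a}\,\omega
=c_N\Big(w_{2N}\,\omega-\sum_{j=1}^N\mathcal Q_{N-j}\,d\eta_j\Big).\tag{6}
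$$

The last sum involves only operators $P_{2a},P'_{2a},Q_{2a}$ with $a<N$, so (6) is a recursion for $Q_{2N}$. For $k=0$ we have $\eta=0$, and (6) is (1).

Formula (1) also holds unchanged on any closed form with $\delta_r\omega=0$ for all $r$. Harmonic forms on an Einstein manifold are examples, since there $h_r$ is a multiple of $g$ by a function of $r$.

Next define three series, built only from $d$, $\delta$, $P_{2a}$ and $P'_{2a}$:
$$
\begin{aligned}
E&=\mathcal J'(-\mu-1)-\frac{r^2}{2\mu+2}\,\mathcal J'(\mu+1)\,\delta\,\mathcal K(-\mu)\,d,\\
C&=\frac{r^2}{2\mu+2}\,\mathcal J(-\mu)\,d\,E^{-1}\mathcal J'(\mu+1)\,\delta,\\
\theta X&=C^*\mathcal J(-\mu)\,X,\qquad X(0)=1 .
\end{aligned}
$$
For $k=0$, put $C=0$ and $X=1$. The series $X-1$ takes values in exact forms. Finally, set
$$
\mathcal V=r^2\,w\,(d\delta_r+\delta_rd)\,w^{-1}+\theta(B)+B^2-2\mu B .
$$

**Theorem B.** *Suppose that $n$ is odd or that $2N\le n-2k$. On closed $k$-forms,*
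$$
\sum_{|I|+a=N}(-1)^a m_{(I,a)}P_{2I}Q_{2a}+c_N\sum_{j=1}^N\mathcal Q_{N-j}X_j=c_N\,w_{2N}.\tag{7}
$$
*On all $k$-forms,*
$$
\sum_{|I|=N}m_IP_{2I}-c_N\big(C\,\mathcal J(-\mu)^*\big)_N=-\frac{c_N}{4N}\,\mathcal V_N.\tag{8}
$$
*The right side of (7) has order zero, and that of (8) has order at most two. Apart from $(-1)^NQ_{2N}$ and $P_{2N}$, the left sides are universal polynomials in $d$, $\delta$ and $P_{2a},P'_{2a},Q_{2a}$ with $a<N$.*

## 3. The Proca system

Keep $A(r)$ fixed and regard $\mu,\nu$ as independent indeterminates. Adjoints are extended linearly over $\mathbb R(\mu,\nu)$. We seek series $T(\nu),F(\nu)$ of operators on $k$-forms, with $T_0=F_0=1$, such that
$$
(\theta+\nu+\mu)T=(\nu+\mu)A^{-1}F+\frac{r^2}{\nu-\mu}\,dA^{-1}\delta F,\tag{9a}
$$
$$
(\theta+\nu-\mu)F=(\nu-\mu)AT+\frac{r^2}{\nu+\mu}\,\delta A\,dT.\tag{9b}
$$
Comparing coefficients of $r^{2j}$ and inverting a scalar $2\times2$ matrix gives
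$$
\begin{aligned}
4j(\nu+j)\,T_j&=(2j+\nu-\mu)\,x_j+(\nu+\mu)\,y_j,\\
4j(\nu+j)\,F_j&=(\nu-\mu)\,x_j+(2j+\nu+\mu)\,y_j,
\end{aligned}\tag{10}
$$
where
$$
\begin{aligned}
x_j&=(\nu+\mu)\sum_{i=1}^j(A^{-1})_iF_{j-i}+\frac{d\,(A^{-1}\delta F)_{j-1}}{\nu-\mu},\\
y_j&=(\nu-\mu)\sum_{i=1}^jA_iT_{j-i}+\frac{\delta\,(A\,dT)_{j-1}}{\nu+\mu}.
\end{aligned}
$$
So the solution exists and is unique.

Let $\mathcal L_j$ be the space of noncommutative polynomials in $d,\delta,A_1,A_2,\dots$ with coefficients in $\frac{1}{(\nu+1)\cdots(\nu+j)}\mathbb Q[\mu,\nu]$.

**Lemma 1.** *We have*
$$
T_j\in\mathcal L_j+\frac{1}{\nu-\mu}\,d\mathcal L_j,\qquad
F_j\in\mathcal L_j+\frac1{\nu+\mu}\,\delta\mathcal L_j .
$$
*After restriction to closed forms, $F_j\in\mathcal L_j$ and $dT_j\in(\nu+\mu)\mathcal L_j$, and for $j\ge1$ also $y_j\in\mathcal L_{j-1}$.*

*Proof.* The claims hold for $j=0$. Assume them for indices below $j$. Since $d^2=\delta^2=0$,
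$$
x_j\in\mathcal L_{j-1}+\frac1{\nu-\mu}\,d\mathcal L_{j-1},\qquad
y_j\in\mathcal L_{j-1}+\frac1{\nu+\mu}\,\delta\mathcal L_{j-1}.
$$
On closed forms we also get $y_j\in\mathcal L_{j-1}$ and $dx_j\in(\nu+\mu)\mathcal L_{j-1}$. Substitution in (10) completes the induction. ∎

Define
$$
R_N=\operatorname{Res}_{\nu=-N}T_N=\frac{\mu-N}{4N}\,(y_N-x_N)\big|_{\nu=-N}.
$$
By the proof of Lemma 1, $(\mu+N)R_N$ is polynomial in $\mu$. On closed forms it is divisible by $\mu-N$.

We claim that, at $\mu=n/2-k$,
$$
P_{2N}=-c_NR_N.\tag{11}
$$
Consider
$$
\Omega(\nu)=r^{\mu+\nu}\Big(Tf,\ \frac{r^2}{\nu-\mu}A^{-1}\delta Ff\Big).
$$
By (9a), the second component of $d_+\Omega(\nu)$ is $(\nu+\mu)r^{\mu+\nu}A^{-1}Ff$. Then (2) and (9b) give the Proca equation
$$\delta_+d_+\Omega(\nu)=(\mu^2-\nu^2)\Omega(\nu).$$
Hence $\delta_+\Omega(\nu)=0$ and $(\Box_++\nu^2-\mu^2)\Omega(\nu)=0$.

Delete from $\Omega(\nu)$ the term $r^{\mu+\nu+2N}(T_Nf,0)$ and all terms of higher order. The remaining form is regular at $\nu=-N$, by Lemma 1. By (3), the operator $\Box_++\nu^2-\mu^2$ maps it to
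$$
4N(\nu+N)\,r^{\mu+\nu+2N}(T_Nf,0)+O(r^{\mu+\nu+2N+2}).
$$
Letting $\nu\to-N$ and comparing with (4) proves (11).

From now on, (11) and (5) define $P_{2N}$ and $Q_{2N}$ for indeterminate $\mu$. Their only possible pole is at $\mu=-N$. We prove all identities over $\mathbb R(\mu)$ and specialize at the end. In this setting,
$$
\rho_I=r^{2|I|}\frac{R_{I_1}\cdots R_{I_l}}{\prod_{j<l}(I_j+I_{j+1})},
\qquad \mathcal Q=\mathcal J(-\mu)\ \text{ on closed forms}.\tag{12}
$$

## 4. Dependence on the spectral parameter

Each $T_j$ and $F_j$ is rational in $\nu$ with simple poles. We determine the residues we need and the behaviour at infinity.

**Lemma 2.** *For every integer $a\ge1$, we have $R_a^*=R_a$ and*
$$
\operatorname{Res}_{\nu=-a}T=r^{2a}\,T(a)R_a,\qquad
\operatorname{Res}_{\nu=-a}F=\frac{\mu+a}{\mu-a}\,r^{2a}F(a)R_a .
$$

*Proof.* With $G=(\nu+\mu)F$, system (9) reads
$$
(\theta+\nu+\mu)T=S_1G,\qquad(\theta+\nu-\mu)G=S_2T,
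$$
where
$$
S_1=A^{-1}+\frac{r^2}{\nu^2-\mu^2}\,dA^{-1}\delta,\qquad S_2=(\nu^2-\mu^2)A+r^2\delta Ad .
$$
Both $S_i$ are self-adjoint and even in $\nu$.

The residue of $(T,G)$ at $-a$ solves this system with $\nu=-a$. It is divisible by $r^{2a}$, by Lemma 1, and the quotient solves the system with $\nu=a$. At $\nu=a$ a solution is determined by $T_0$, because $G_0=(a+\mu)T_0$ and $4j(a+j)\ne0$ for $j\ge1$. So the quotient is $(T(a)R_a,\,G(a)R_a)$. This proves the residue formulas.

Next,
$$(\theta+2\nu)(T^*G)=G^*S_1G+T^*S_2T$$
is self-adjoint. Since $\theta+2\nu$ is injective, $T^*G$ is self-adjoint. The residue of $(T^*G)_a$ at $\nu=-a$ is $(\mu-a)R_a^*+(\mu+a)R_a$. Its self-adjointness gives $2a(R_a-R_a^*)=0$. ∎

**Lemma 3.** *As $\nu\to\infty$, coefficientwise in $r$,*
$$
F=w^*+O(\nu^{-1}),\qquad
wT=1+\frac1\nu\sum_{j\ge1}\frac{\mathcal V_j}{4j}\,r^{2j}+O(\nu^{-2}).
$$

*Proof.* Put $\hat T=wT$, $\hat F=(w^*)^{-1}F$ and $D=wdw^{-1}$. Then $D^*=w\delta_rw^{-1}$. With $H=(\nu+\mu)(\hat F-\hat T)$, system (9) becomes
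$$
H=(\theta-B)\hat T-\frac{r^2}{\nu-\mu}DD^*\hat F,
$$
$$
(\nu+\mu)(\theta+B)\hat T+(\theta+B+\nu-\mu)H=r^2D^*D\,\hat T .
$$
Substituting the first equation in the second gives
$$
(\theta^2+2\nu\theta)\hat T=\big(\theta(B)+B^2-2\mu B+r^2D^*D\big)\hat T+\Big(1+\frac{\theta+B}{\nu-\mu}\Big)r^2DD^*\hat F .
$$
Suppose $\hat T_i$ and $\hat F_i$ are $O(\nu^{-1})$ for $1\le i<j$. Since $B=O(r^2)$, the last equation yields
$$4j(\nu+j)\hat T_j=\mathcal V_j+O(\nu^{-1}).$$
The first equation then gives $H_j=O(1)$, so $\hat F_j=O(\nu^{-1})$. Induction proves the lemma. ∎

Put $Z=\operatorname{Res}_{\nu=\mu}T$. By Lemma 1, $dZ=0$, and $Z=0$ if $k=0$. Lemmas 1–3 give the partial fraction expansion
$$
T(\nu)=w^{-1}+\frac Z{\nu-\mu}+\sum_{a\ge1}\frac{r^{2a}\,T(a)R_a}{\nu+a}.
$$
Substitute this expansion for $T(a)$ repeatedly. Each substitution raises the order in $r$, so the process converges formally. By (12), the result is
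$$
T(\nu)=w^{-1}\mathcal J(\nu)+Z\,\mathcal K(\nu),\qquad dT(\nu)=d\,w^{-1}\mathcal J(\nu).\tag{13}
$$
Grouping compositions by their last part also gives
$$
\mathcal J(\nu)=1+\sum_{a\ge1}\frac{r^{2a}\,\mathcal J(a)R_a}{\nu+a}.\tag{14}
$$

The next lemma links the degrees $k$ and $k-1$.

**Lemma 4.** *For $k\ge1$,*
$$
\text{(a)}\quad Z=\frac{r^2}{2\mu+2}\,d\,w^{-1}\mathcal J'(\mu+1)\,\delta,
\qquad\qquad
\text{(b)}\quad T(-\mu)\,d=d\,T'(-\mu-1).
$$

*Proof.* Lemma 1 justifies every evaluation below.

(a) Evaluating (9b) at $\nu=\mu$ gives
$$
\theta F(\mu)=AZ+\frac{r^2}{2\mu}\,\delta A\,(dT)(\mu).\tag{15}
$$
Put $\Phi=\delta F(\mu)$. Taking the residue of (9a) at $\mu$ and applying $\delta$ to (15), we get
$$
(\theta+2\mu)Z=r^2dA^{-1}\Phi,\qquad \theta\Phi=\delta AZ.\tag{16}
$$
A solution of (16) is determined by $\Phi_0$, which here equals $\delta$. The pair $(Z\delta,\Phi\delta)$ solves (16) with zero initial value, so $Z\delta=0$. Likewise $Z'\delta=0$.

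Now set
$$
\tilde Z=\frac{r^2}{2\mu+2}\,(dT')(\mu+1)\,\delta,\qquad\tilde\Phi=F'(\mu+1)\,\delta .
$$
Apply $d$ to (9a) in degree $k-1$, evaluate at $\nu=\mu+1$, and compose on the right with $\delta$. This gives the first equation of (16) for $(\tilde Z,\tilde\Phi)$. Equation (15) in degree $k-1$, together with $Z'\delta=0$, gives the second. Since $\tilde\Phi_0=\delta$, we have $Z=\tilde Z$. Now use (13) in degree $k-1$.

(b) The system
$$
\theta\Pi=dA^{-1}\Sigma,\qquad(\theta-2\mu-2)\Sigma=r^2\delta A\,\Pi,\qquad\Pi_0=d
$$
has at most one solution over $\mathbb R(\mu)$. We exhibit two.

The first is
$$\Pi=T(-\mu)\,d,\qquad \Sigma=-\frac{r^2}{2\mu}(\delta F)(-\mu)\,d.$$
To check it, compose (9) on the right with $d$, apply $\delta$ to (9b), and put $\nu=-\mu$. The term $(\nu+\mu)A^{-1}Fd$ vanishes there, because $Fd$ is regular at $-\mu$.

The second is
$$\Pi=dT'(-\mu-1),\qquad\Sigma=\operatorname{Res}_{\nu=-\mu-1}F'.$$
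To check it, work in degree $k-1$ at $\nu=-\mu-1$. Apply $d$ to (9a) and take the residue of (9b).

Uniqueness proves (b). ∎

## 5. Proofs of Theorems A and B

**Proof of Theorem A.** Let $d\omega=0$. By Lemma 1, the polar part of $F(\nu)$ at $-\mu$ has $\delta$ as a left factor. Hence $F(\nu)^*\omega$ is regular at $-\mu$.

Consider
$$
\Gamma(\nu)=\frac{\mathcal J(-\nu)\,F(\nu)^*\omega}{\nu-\mu}.
$$
Each coefficient in $r$ is rational in $\nu$, with poles only at $\mu$ and at finitely many nonzero integers. By (14) and Lemma 2,
$$
\operatorname{Res}_{\nu=a}\Gamma=\frac{r^{2a}\,\mathcal J(a)R_aF(a)^*\omega}{\mu-a}=-\operatorname{Res}_{\nu=-a}\Gamma\qquad(a\ge1).
$$
So the residues at the integers cancel in pairs. The sum of all residues is $\lim_{\nu\to\infty}\nu\Gamma(\nu)$, which is $w\omega$ by Lemma 3. Therefore
$$
\mathcal J(-\mu)\,F(\mu)^*\omega=w\,\omega.\tag{17}
$$

Take the adjoint of (15) and apply it to $\omega$. Using $d\omega=0$, Lemma 4(a) and $(w^*)^{-1}\delta A=w\delta_r$, we obtain
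$$
\theta F(\mu)^*\omega=Z^*A\,\omega=\frac{r^2}{2\mu+2}\,d\,\mathcal J'(\mu+1)^*\,w\,\delta_r\omega.\tag{18}
$$
For $k=0$ the right side is zero. Integration gives $F(\mu)^*\omega=\omega+d\eta$.

This form is closed, so (12) turns (17) into $\mathcal Q(\omega+d\eta)=w\omega$. The coefficients of $\mathcal Q$ and $\eta$ have poles only at negative integer values of $\mu$. We may therefore put $\mu=n/2-k$. ∎

**Proof of Theorem B.** We first show that $C=wZ$. This is trivial for $k=0$.

For $k\ge1$, Lemma 4(a) says, with $D=wdw^{-1}$, that
$$
wZ=\frac{r^2}{2\mu+2}\,D\,\mathcal J'(\mu+1)\,\delta .
$$
Multiply Lemma 4(b) on the left by $w$ and use (13):
$$
\mathcal J(-\mu)\,d+wZ\,\mathcal K(-\mu)\,d=D\,\mathcal J'(-\mu-1).
$$
Together these equations give $DE=\mathcal J(-\mu)d$. Since $E_0=1$, we have $D=\mathcal J(-\mu)\,d\,E^{-1}$, and hence $wZ=C$.

By (17), (18) and $A=w^*w$,
$$
\theta F(\mu)^*\omega=C^*w\,\omega=C^*\mathcal J(-\mu)\,F(\mu)^*\omega .
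$$
Thus $F(\mu)^*\omega=X\omega$, and (17) becomes $\mathcal QX\omega=w\omega$. Its coefficient of $r^{2N}$ gives (7).

By (13), $wT=\mathcal J(\nu)+C\mathcal K(\nu)$. Compare the coefficient of $\nu^{-1}$ at infinity with Lemma 3:
$$
\sum_I\rho_I+C\,\mathcal J(-\mu)^*=\sum_{j\ge1}\frac{\mathcal V_j}{4j}\,r^{2j}.
$$
Its coefficient of $r^{2N}$ gives (8).

It remains to specialize $\mu$. Because $C$ contains a factor $r^2$, the correction terms in (7) and (8) involve only compositions of size at most $N-1$. Their poles in $\mu$ therefore lie at integers $\le N-1$. The value $n/2-k$ avoids these if $n$ is odd or $2N\le n-2k$. ∎

## 6. The first two orders

Let $g_+$ be Poincaré–Einstein. Let $\mathsf P$ be the Schouten tensor, $\mathsf J$ its trace, and $\mathsf P\sharp$ its action on forms as a derivation. Put $Y=-4w_2=\mathsf J-2\mathsf P\sharp$.

For $N=1$, formulas (8) and (6) give
$$
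P_2=-\delta d-\frac{\mu-1}{\mu+1}\,d\delta-(\mu-1)Y,\qquad Q_2=\frac{d\delta}{\mu+1}+Y .
$$
At $\mu=1$ this is the known critical operator $\frac12(d\delta+2\mathsf J-4\mathsf P\sharp)$; see [G]. The term $d\delta/(\mu+1)$ comes from $\eta$, so the gauge term cannot be omitted for any $k\ge1$.

For $N=2$, formula (6) reads
$$
Q_4+P_2Q_2=32w_4+\frac{2}{\mu+1}\,Q_2\,d\delta+\frac1{\mu+1}\,d\Big(2\delta Y-Y\delta+\frac{P_2'\,\delta}{\mu+2}\Big).
$$
This simplifies to
$$
Q_4=\frac{(d\delta)^2-2\,dY\delta}{\mu+2}+(d\delta+\delta d)Y+Y d\delta+(\mu-1)Y^2+32w_4 .
$$
For $k=0$ we have $32w_4=\mathsf J^2-2|\mathsf P|^2$, and we recover Branson's formula $Q_41=\delta d\mathsf J+\frac n2\mathsf J^2-2|\mathsf P|^2$.

## 7. Spinors

Let $M$ be spin. On spinors, let $w$ again be $\sqrt v$ times parallel transport to $r=0$. If $\mathsf D_{h_r}$ is the Dirac operator of $h_r$, define operators $M_p$ of order at most one by
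$$
\mathsf M(r)=r\,w\,\mathsf D_{h_r}\,w^{-1}=\sum_{p\ \mathrm{odd}}M_p\,r^p .
$$

The conformal powers $\mathcal D_p=\mathsf D_g^{\,p}+\cdots$ of Guillarmou, Moroianu and Park [GMP] are defined for odd $p$, with $p<n$ if $n$ is even. Each is the normalized obstruction at $2\lambda=-p$ to solving $\mathsf D_{g_+}\varphi=i\lambda\varphi$ formally.

We use this equation in the form recorded in [FKS, §5]. After the conformal identification of spinors it reads
$$
\partial_r\cdot\Big(r\nabla_{\partial_r}-\frac n2+\frac{\theta v}{2v}-r\widetilde{\mathsf D}_{h_r}\Big)\varphi=i\lambda\varphi .
$$
Here $\widetilde{\mathsf D}_{h_r}$ anticommutes with $\partial_r\cdot$. It is $\mathsf D_{h_r}$ for even $n$, and $\mathsf D_{h_r}\oplus(-\mathsf D_{h_r})$ for odd $n$.

Remove the factor $r^{n/2+\lambda}w^{-1}$ from $\varphi$ and split into the eigenspaces of $\partial_r\cdot$. With $z=2\lambda$, the solution operators satisfy
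$$
\theta\phi=\mathsf M\chi,\qquad(\theta+z)\chi=\mathsf M\phi,\qquad\phi|_{r=0}=1,\quad\chi|_{r=0}=0.\tag{19}
$$
Thus $\mathcal D_p$ is a constant multiple of $\mathsf R_p$, the residue at $z=-p$ of the coefficient of $r^p$ in $\chi$.

**Theorem C.** *Let $p=2N+1$. Then $\mathsf R_p=(-1)^N\mathcal D_p/(4^NN!^2)$, and*
$$
\mathsf R_p=\sum_I\frac{M_{I_l}\cdots M_{I_1}}{\prod_{j<l,\ j\ \mathrm{odd}}(s_j-p)\ \prod_{j<l,\ j\ \mathrm{even}}s_j},
\qquad
M_p=\sum_I\frac{\mathsf R_{I_1}\cdots\mathsf R_{I_l}}{\prod_{j<l}(I_j+I_{j+1})}.
$$
*Both sums run over the compositions of $p$ into odd parts, and $s_j=I_1+\dots+I_j$.*

*Proof.* Iterating (19) shows that $\phi-1$ and $\chi$ are the sums of
$$
\frac{r^{|I|}\,M_{I_l}\cdots M_{I_1}}{(z+s_1)\,s_2\,(z+s_3)\,s_4\cdots}\qquad(l\text{ factors in the denominator})
$$
over nonempty compositions into odd parts, of even and odd length respectively. Taking the residue gives the first formula. The coefficient of $M_1^p=\mathsf D_g^{\,p}$ in it is $(-1)^N/(4^NN!^2)$, which fixes the normalization.

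The same expansion shows that all poles in $z$ are simple. It also shows that $\phi\to1$ and $z\chi\to\mathsf M$ as $z\to\infty$.

The pair $r^{-p}\operatorname{Res}_{z=-p}(\chi,\phi)$, in this reversed order, solves (19) at $z=p$ with initial value $(\mathsf R_p,0)$. It therefore equals $(\phi(p),\chi(p))\,\mathsf R_p$. Partial fractions give
$$
\phi(z)=1+\sum_{p\ \mathrm{odd}}\frac{r^p\chi(p)\mathsf R_p}{z+p},\qquad
\chi(z)=\sum_{p\ \mathrm{odd}}\frac{r^p\phi(p)\mathsf R_p}{z+p}.
$$
Hence $\mathsf M=\sum_p r^p\phi(p)\mathsf R_p$. Substituting the two expansions alternately gives the second formula. ∎
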